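\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}

\begin{document}
\title[Crossing of a curved boundary: a short proof]
{A short proof of the exact asymptotics for the time at which
a random walk crosses a curved boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_g$ be the first time at which a random walk falls below $-g(n)$,
where $g$ is nonnegative and nondecreasing. Denisov and Wachtel proved that
$\pr(T_g>n)\sim V(g)\pr(T_0>n)$ under a moment condition and a
subadditivity condition on $g$. We give a one-page proof, based on a
decomposition of the path at its minimum, which does not need
subadditivity. Short additional arguments give their results for
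asymptotically stable walks and for shrinking domains under weaker
assumptions.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $X_1,X_2,\ldots$ be independent, identically distributed real random
variables, and put
$$
S_0=0,\qquad S_n=X_1+\cdots+X_n,\quad n\ge1.
$$
Throughout the paper $g$ is a nonnegative, nondecreasing function on
$[0,\infty)$. We are interested in the tail of
$$
T_g:=\min\{n\ge1:S_n<-g(n)\}.
$$
If $g$ is equal to a constant $x$, this stopping time is denoted by $T_x$.

Call $m\ge0$ a \emph{ladder epoch} if $S_m<S_k$ for all $0\le k<m$. Thus
$0$ is a ladder epoch and $T_0$ is the next one. The renewal function of
the ladder heights is the finite, nondecreasing function
$$
h(x):=\sum_{m=0}^\infty\pr(m\text{ is a ladder epoch},\ S_m\ge-x),
\quad x\ge0.
$$
We always assume that
\begin{equation}\label{spitzer}
\pr(S_n\ge0)\to\rho\in(0,1),\quad n\to\infty.
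\end{equation}
By a classical theorem of Rogozin \cite{Rog}, there is then a slowly
varying function $L$ such that
\begin{equation}\label{T0}
\pr(T_0>n)\sim n^{\rho-1}L(n).
\end{equation}

Greenwood and Novikov \cite{GN} showed that the tails of $T_g$ and $T_0$
are asymptotically proportional if $g$ is concave and $\e g(T_0)<\infty$.
For centred walks with finite variance, Pemantle and Peres \cite{PP} showed
without concavity that $\pr(T_g>n)$ is of order $n^{-1/2}$ exactly when
$\sum g(n)n^{-3/2}<\infty$. Denisov and Wachtel \cite[Theorem 1]{DW}
obtained asymptotic proportionality for all walks satisfying
\eqref{spitzer}, assuming that $\e h(g(T_0))<\infty$ and that $h(g(x))$ is
subadditive. They expected the last assumption to be superfluous, but left
this open. Our main purpose is to give a short proof of their theorem, and
this proof does not use subadditivity.

\begin{theorem}\label{T1}
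Assume that \eqref{spitzer} holds and that
\begin{equation}\label{moment}
\e h(g(T_0))<\infty.
\end{equation}
Then the expected number $V(g)$ of ladder epochs in $[0,T_g)$ belongs to
$[1,\infty)$, and
\begin{equation}\label{main}
\pr(T_g>n)\sim V(g)\pr(T_0>n)\sim V(g)n^{\rho-1}L(n),\quad n\to\infty.
\end{equation}
\end{theorem}

In \cite{DW}, $T_g$ is written as a stopped sum of ladder increments, and
the constant $V(g)$ is identified by a theorem of Greenwood and Monroe
\cite{GM}. Its finiteness is then proved by two different arguments,
according to whether the ladder height has finite or infinite mean. We keep
the idea of counting ladder epochs, but count only up to time $n$. Let
$V_n$ be the expected number of ladder epochs $m\le n$ with $m<T_g$. We
show that $V_n$ and the survival probability bound each other:
$$
\pr(T_g>n)\le KV_n\pr(T_0>n),\qquad V_{2n}-V_n\le h(g(2n))\pr(T_g>n).
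$$
Hence $V(g)$ is bounded by an infinite product, which converges under
\eqref{moment}. The only external tools are \eqref{T0} and Karamata's
Tauberian theorem.

For constant boundaries, the decomposition at the minimum and the first of
these inequalities are standard; see \cite[Lemma 2.1]{AGKV} and \cite{DW}.
Dyadic blocks of time are used in \cite{PP}. Product bounds along geometric
sequences of times appear in \cite{DW} and \cite{DSW}, where they are
applied, for asymptotically stable walks, to expectations of the form
$\e[h(S_n+g(n));T_g>n]$. The simplification here comes from working with
$V_n$ instead.

\vspace{6pt}

We call the walk \emph{asymptotically stable} if $S_n/c(n)$ converges in
distribution to an $\alpha$-stable variable $Y$ with $0<\pr(Y>0)<1$. Here
$c$ is positive, nondecreasing and regularly varying of index $1/\alpha$.
This covers the classes $\mathcal D(\alpha,\beta)$ of \cite{DW}. Such a $Y$
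has a density and is unbounded in both directions, and \eqref{spitzer}
holds with $\rho=\pr(Y>0)$.

\begin{corollary}\label{C1}
If the walk is asymptotically stable and
\begin{equation}\label{test}
\int_1^\infty\frac{h(g(x))}{xh(c(x))}\,dx<\infty,
\end{equation}
then \eqref{moment} holds, and hence so does \eqref{main}.
\end{corollary}

To dispense with subadditivity, Denisov and Wachtel replaced $c(x)$ in
\eqref{test} by the smaller quantity $c(x/\log x)$ and gave a separate
martingale proof. Corollary~\ref{C1} contains that result. A different
estimate of the increments of $V_n$ gives a test which does not involve
$h$.

\begin{theorem}\label{T2}
If the walk is asymptotically stable and
\begin{equation}\label{sharp}
\sum_{n=1}^\infty\frac{g(n)}{nc(n)}<\infty,
\end{equation}
then $V(g)<\infty$ and \eqref{main} holds.
\end{theorem}

Denisov, Sakhanenko and Wachtel \cite[Theorem 2]{DSW} proved such a result
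(with weak inequalities in the definition of the crossing times) under the
additional assumption $h(x+1)-h(x)=O(h(x)/x)$. They also showed that
\eqref{sharp} cannot be relaxed for boundaries with $g(n)=o(c(n))$.

\vspace{6pt}

Our last result concerns a shrinking domain. Put
$$
\widehat T_g:=\min\{n\ge1:S_n<g(n)\}.
$$

\begin{theorem}\label{T3}
Assume that \eqref{spitzer} and \eqref{moment} hold and that
$\pr(\widehat T_g>n)>0$ for every $n$. Then there is
$\widehat V(g)\in(0,1]$ such that
$$
\pr(\widehat T_g>n)\sim\widehat V(g)\pr(T_0>n),\quad n\to\infty.
$$
\end{theorem}

In \cite{DW} this is obtained for asymptotically stable walks under the
test with $c(x/\log x)$, which implies \eqref{moment} by
Corollary~\ref{C1}. The assumption $\pr(\widehat T_g>n)>0$, left implicit
there, is clearly necessary.

The proof of Theorem~\ref{T1} occupies Subsections
\ref{ss:two}--\ref{ss:asymp} and uses nothing that comes after them. The
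letter $C$ denotes finite constants which may change from one occurrence to
the next.

\section{Proof of Theorem \ref{T1}}

Set
\begin{gather*}
p_n:=\pr(T_g>n),\qquad q_n:=\pr(T_0>n),\\
u_m:=\pr(m\text{ is a ladder epoch},\ T_g>m),\qquad V_n:=u_0+\cdots+u_n,
\end{gather*}
so that $V_0=1$ and $V_n\uparrow V(g)$.

We use Karamata's Tauberian theorem in the following form
\cite[Ch.~XIII, \S5, Theorem 5]{Feller}. If $a_n\ge0$ is monotone, $\rho>0$
and $\ell$ is slowly varying, then the three relations
\begin{gather*}
a_n\sim n^{\rho-1}\ell(n),\qquad
\sum_{k=0}^na_k\sim\rho^{-1}n^\rho\ell(n)\qquad(n\to\infty),\\
\sum_{n=0}^\infty a_ns^n\sim
\frac{\Gamma(\rho)}{(1-s)^{\rho}}\,\ell\Big(\frac1{1-s}\Big)
\qquad(s\uparrow1)
\end{gather*}
are equivalent. In particular, by \eqref{T0}, there is a constant $K$, not
depending on $g$, such that $q_0+\cdots+q_n\le K(n+1)q_n$ for all $n\ge0$.

\subsection{Counting ladder epochs}\label{ss:two}

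\begin{lemma}\label{L1}
For all integers $0\le n<N$,
\begin{gather}
p_n=\sum_{m=0}^nu_mq_{n-m},\label{conv}\\
V_N-V_n\le h(g(N))\,p_n.\label{block}
\end{gather}
\end{lemma}

\begin{proof}
The last ladder epoch in $[0,n]$ equals $m$ if and only if $m$ is a ladder
epoch and $S_k\ge S_m$ for $m<k\le n$. On this event $T_g>m$ already
implies $T_g>n$, because
$$
S_k\ge S_m\ge-g(m)\ge-g(k),\quad m<k\le n.
$$
The event $\{S_k\ge S_m\text{ for }m<k\le n\}$ has probability $q_{n-m}$
and is independent of $X_1,\ldots,X_m$. Summing over $m$ gives
\eqref{conv}.

Next, $V_N-V_n$ is the expected number of ladder epochs $m\in(n,N]$ with
$m<T_g$. There are none unless $T_g>n$. Let $\sigma$ be the first ladder
epoch after $n$, which is almost surely finite since $q_k\to0$. By the
strong Markov property, $S'_k:=S_{\sigma+k}-S_\sigma$ is a copy of the walk
which is independent of the event $\{T_g>n\}$. For every $m$ that we are
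counting, $m-\sigma$ is a ladder epoch of $S'$ and, as $S_\sigma<0$,
$$
S'_{m-\sigma}\ge S_m\ge-g(N).
$$
The expected number of ladder epochs of $S'$ with this property is
$h(g(N))$. This proves \eqref{block}.
\end{proof}

\subsection{Finiteness of $V(g)$}

Since $p_k$ is nonincreasing, summing \eqref{conv} gives
\begin{equation}\label{summed}
(n+1)p_n\le\sum_{k=0}^np_k
=\sum_{m=0}^nu_m\sum_{k=0}^{n-m}q_k\le V_n\sum_{k=0}^nq_k.
\end{equation}
Therefore
\begin{equation}\label{upper}
p_n\le KV_nq_n.
\end{equation}
Inserting this into \eqref{block} with $N=2n$, we get
$V_{2n}\le V_n\big(1+Kq_nh(g(2n))\big)$, and so
$$
V(g)\le V_1\prod_{j=0}^\infty\Big(1+Kq_{2^j}h(g(2^{j+1}))\Big).
$$
By \eqref{T0}, $\pr(2n<T_0\le4n)/q_n\to2^{\rho-1}-4^{\rho-1}>0$. As
$h\circ g$ is nondecreasing, it follows that for all large $n$
$$
q_nh(g(2n))\le C\,\e[h(g(T_0));\,2n<T_0\le4n].
$$
For $n=2^j$ the intervals $(2n,4n]$ are disjoint. Hence \eqref{moment}
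makes the product converge, and $V(g)<\infty$.

\subsection{Derivation of the asymptotics}\label{ss:asymp}

Since $\sum_mu_m=V(g)\in[1,\infty)$, it follows from \eqref{conv},
\eqref{T0} and the Tauberian theorem that, as $s\uparrow1$,
$$
\sum_{n=0}^\infty p_ns^n=\sum_{m=0}^\infty u_ms^m\sum_{k=0}^\infty q_ks^k
\sim V(g)\frac{\Gamma(\rho)}{(1-s)^{\rho}}\,L\Big(\frac1{1-s}\Big).
$$
The sequence $p_n$ is monotone, so the same theorem gives
$p_n\sim V(g)n^{\rho-1}L(n)$. Theorem~\ref{T1} is proved.\qed

\subsection{Proof of Corollary \ref{C1}}

First apply Lemma~\ref{L1} to a constant boundary $x$, for which
$V_N\uparrow h(x)$. Letting $N\to\infty$ in \eqref{block} gives
$V_n\ge h(x)\pr(T_x\le n)$, while \eqref{conv} gives $V_nq_n\le1$. Thus
$$
q_nh(x)\pr(S_n<-x)\le1.
$$
Take $x=c(n)$. Since $\pr(S_n<-c(n))\to\pr(Y<-1)>0$, we obtain
$q_n\le C/h(c(n))$. Also $q_n\le Cq_{4n}$ by \eqref{T0}. Consequently,
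$$
\e[h(g(T_0));\,n<T_0\le2n]\le C\,\frac{h(g(2n))}{h(c(4n))}
\le C\int_{2n}^{4n}\frac{h(g(x))}{xh(c(x))}\,dx.
$$
Summing over $n=1,2,4,\ldots$ shows that \eqref{test} implies
\eqref{moment}.\qed

\section{Proof of Theorem \ref{T2}}

By Subsection~\ref{ss:asymp} it is enough to prove that $V(g)<\infty$. The
local limit theorems of Gnedenko and Stone \cite[\S8.4]{BGT} give the
standard concentration bound
\begin{equation}\label{conc}
\sup_y\pr(y\le S_n\le y+x)\le C\,\frac{1+x}{c(n)},\quad x\ge0,\ n\ge1.
\end{equation}

Let $r_k$ be the probability that $k$ is a ladder epoch. Reversing time
gives $r_k=\pr(S_1<0,\ldots,S_k<0)$, so $r_k$ is nonincreasing. Decomposing
according to the last ladder epoch in $[0,k]$, we have
$$
1=\sum_{m=0}^kr_mq_{k-m}\ge r_k(q_0+\cdots+q_k).
$$
Together with \eqref{summed}, this yields
\begin{equation}\label{pr}
(k+1)p_kr_k\le V_k.
\end{equation}

We now cut the path into three parts, as is usual in local estimates for
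conditioned walks (see, for example, \cite{DSW}). Let $m\ge1$ and
$k=\lfloor m/3\rfloor$. If $m$ is a ladder epoch and $T_g>m$, then
$$
T_g>k,\qquad S_m<S_{m-i}\ \text{ for }1\le i\le k,\qquad -g(m)\le S_m<0.
$$
The first condition depends on the first $k$ increments and has probability
$p_k$. The second depends on the last $k$ of the $m$ increments and has
probability $r_k$. Given these $2k$ increments, the third condition
confines the sum of the remaining $m-2k\ge m/3$ increments to an interval
of length $g(m)$. By \eqref{conc}, \eqref{pr} and the regular variation of
$c$,
$$
V_m-V_{m-1}=u_m\le Cp_kr_k\frac{1+g(m)}{c(m)}
\le CV_{m-1}\frac{1+g(m)}{mc(m)}.
$$
Therefore
$$
V(g)\le\prod_{m=1}^\infty\Big(1+C\,\frac{1+g(m)}{mc(m)}\Big).
$$
The product converges by \eqref{sharp} and because
$\sum 1/(mc(m))<\infty$.\qed

\section{Proof of Theorem \ref{T3}}

For a constant boundary $x\ge0$, \eqref{upper} and Theorem~\ref{T1} reduce
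to the known relations
\begin{equation}\label{const}
\pr(T_x>n)\le Kh(x)q_n\quad(n\ge0),\qquad
\pr(T_x>n)\sim h(x)q_n\quad(n\to\infty).
\end{equation}
Put $\widehat p_n:=\pr(\widehat T_g>n)$ and
$$
B_{N,n}:=\{S_k\ge g(k)\text{ for all }N<k\le n\},\qquad
\varepsilon_N:=K\,\e[h(g(T_0));\,T_0>N].
$$
By \eqref{moment}, $\varepsilon_N\to0$. The next lemma adapts an estimate
used in \cite{PP} for walks with finite variance.

\begin{lemma}\label{L2}
For all integers $n>N\ge1$ and $l\ge0$,
$$
\pr\big(\{T_0>n+l\}\setminus B_{N,n}\big)\le\varepsilon_Nq_l.
$$
\end{lemma}

\begin{proof}
Let $\sigma:=\min\{k>N:S_k<g(k)\}$. On the event in question, $\sigma\le n$,
$\sigma<T_0$, and the walk stays nonnegative for $l$ steps after $\sigma$.
By the strong Markov property and \eqref{const}, its probability is at most
$$
Kq_l\,\e[h(S_\sigma);\,\sigma\le n,\ \sigma<T_0].
$$
If $\sigma<T_0$, then $T_0>N$ and $0\le S_\sigma<g(\sigma)\le g(T_0)$. This
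gives the bound.
\end{proof}

\subsection{Positivity of $\widehat V(g)$}

Harris' inequality states that two events which are increasing in
independent real random variables are nonnegatively correlated
\cite[Theorem 2.1]{EPW}; it is used for moving boundaries in \cite{AKS},
among others. The events $\{\widehat T_g>N\}$ and $B_{N,n}$ are increasing
in $X_1,\ldots,X_n$, and their intersection is $\{\widehat T_g>n\}$. Using
Lemma~\ref{L2} with $l=n$, we get
$$
\widehat p_n\ge\widehat p_N\pr(B_{N,n})
\ge\widehat p_N\,(q_{2n}-\varepsilon_Nq_n).
$$
Since $q_{2n}/q_n\to2^{\rho-1}$ and $\widehat p_N>0$, choosing $N$ with
$\varepsilon_N<2^{\rho-1}$ shows that $\liminf\widehat p_n/q_n>0$.

\subsection{Derivation of the asymptotics}

Fix $N$ and, for $n>N$, put $b_n:=\pr(\widehat T_g>N,\,T_0>n)\le q_n$. By
the Markov property,
$$
b_n=\int_{[0,\infty)}\pr(S_N\in dx,\ \widehat T_g>N)\,\pr(T_x>n-N).
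$$
Fatou's lemma and \eqref{const} give
$v_N:=\e[h(S_N);\widehat T_g>N]\le1$. Dominated convergence, again with
\eqref{const}, then gives $b_n/q_n\to v_N$. By Lemma~\ref{L2},
$$
b_{n+l}-\varepsilon_Nq_l\le\widehat p_n\le b_n.
$$
Take $l=\lfloor\delta n\rfloor$ with $\delta>0$, divide by $q_n$ and use
\eqref{T0}:
$$
(1+\delta)^{\rho-1}v_N-\delta^{\rho-1}\varepsilon_N
\le\liminf_{n\to\infty}\frac{\widehat p_n}{q_n}
\le\limsup_{n\to\infty}\frac{\widehat p_n}{q_n}\le v_N\le1.
$$
Letting first $N\to\infty$ and then $\delta\to0$, we see that the lower and
upper limits coincide. Their common value $\widehat V(g)$ is at most $1$,
and it is positive by the previous subsection.\qed

\end{document}
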